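\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\negone}{{\mathbf{-1}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by 1in

\begin{document}

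\title{Braided reflections and the classification of braided Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S80; Secondary 16S35, 20F55}

\begin{abstract}
We give an elementary, self-contained proof of the Bazlov--Berenstein
classification of braided Cherednik algebras and of the anticommutativity of
their Dunkl operators. A short computation with one monomial matrix shows that
these algebras obey the usual Cherednik relation, summed over ordinary and
mystic reflections. The computation also reveals a term that was missed in the
original classification. We show that the classification holds exactly when
this term is absent.
\end{abstract}
\maketitle
\pagestyle{myheadings}
\markboth{BRAIDED REFLECTIONS}{BRAIDED CHEREDNIK ALGEBRAS}
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The differential-difference operators of Dunkl \cite{Dun} commute, and the
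rational Cherednik algebras of Etingof and Ginzburg \cite{EG} give an algebraic
reason why. Bazlov and Berenstein \cite{BB} found counterparts of both over the
skew polynomial algebra
$$
S_\qq(V)=\CC\langle x_1,\dots,x_n\mid x_ix_j=q_{ij}x_jx_i\rangle,
\qquad q_{ij}q_{ji}=q_{ii}=1,
$$
where $x_1,\dots,x_n$ is a basis of $V$.

We recall their operators. Let $t_i^{(\eta)}$ and $\sigma_{ij}^{(\eps)}$,
$i\ne j$, be the elements of $\GL(V)$ given by
$$
t_i^{(\eta)}\colon x_i\mapsto\eta x_i,\qquad\qquad
\sigma_{ij}^{(\eps)}\colon x_i\mapsto\eps x_j,\quad x_j\mapsto-\eps^{-1}x_i,
$$
the other basis vectors being fixed. For $n\ge2$ and finite subgroups
$\cC'\subset\cC$ of $\CC^\times$ with $-1\in\cC$, let $W_{\cC,\cC'}$ be the
group generated by the $\sigma_{ij}^{(\eps)}$, $\eps\in\cC$, and the
$t_i^{(\eta)}$, $\eta\in\cC'$. Write $\qq=\negone$ if $q_{ij}=-1$ for all
$i\neq j$. On the ordered monomials of $S_\negone(V)$ put
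$\partial_i(x^m)=(-1)^{m_1+\dots+m_{i-1}}m_ix^{m-e_i}$. Given scalars $c_\eta$,
$\eta\in\cC'$, the \emph{braided Dunkl operators} are
\begin{equation}\label{eq:dunkl}
\nabla_i=\partial_i
+c_1\sum_{j\ne i,\ \eps\in\cC}\frac{x_i+\eps x_j}{x_i^2-\eps^2x_j^2}
 (1-\sigma_{ij}^{(\eps)})
+\sum_{\eta\in\cC'\setminus\{1\}}\frac{c_\eta}{1-\eta}\,x_i^{-1}(1-t_i^{(\eta)}).
\end{equation}

\begin{theorem}[{\cite[Theorem 0.1]{BB}}]\label{thm:dunkl}
Each $\nabla_i$ maps $S_\negone(V)$ to itself, and
$\nabla_i\nabla_j=-\nabla_j\nabla_i$ whenever $i\ne j$.
\end{theorem}

This comes from the existence of certain algebras, whose classification is the
main theorem of \cite{BB}. Let $y_1,\dots,y_n$ be the dual basis of $V^*$, let
$W\subset\GL(V)$ be a finite group, and let
$\beta\colon V^*\times V\to\CC W$ be bilinear. Denote by $\cH_\beta$ the
quotient of $T(V\oplus V^*)\rtimes\CC W$ by the relations
\begin{equation}\label{eq:rel}
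x_ix_j=q_{ij}x_jx_i,\qquad y_iy_j=q_{ij}y_jy_i,\qquad
y_ix_j-q_{ji}x_jy_i=\beta(y_i,x_j).
\end{equation}
The ordered monomials $x^mwy^p$ span $\cH_\beta$. If they form a basis, we call
$\cH_\beta$ \emph{triangular}. A \emph{braided Cherednik algebra} is a
triangular $\cH_\beta$ such that $\beta$ is non-degenerate, i.e., has zero left
and right kernels. The group $W$ is \emph{minimal} if it is generated by the
elements that occur in the values of $\beta$. Isomorphisms are understood to
carry $V$, $W$ and $V^*$ to their counterparts.

Our approach is to determine $\beta$ outright. Define $\gamma_i\in\GL(V)$ by
$\gamma_i(x_j)=q_{ij}x_j$, and call the spaces
$V_a=\mathrm{span}(x_i\mid\gamma_i=a)$, $a\in\{\gamma_1,\dots,\gamma_n\}$, the
\emph{components} of $V$. Say that $W$ is \emph{admissible} if every $w\in W$
permutes the set $\{\gamma_1,\dots,\gamma_n\}$ by conjugation and satisfies
$w(V_a)=V_{waw^{-1}}$. An element of an admissible group is a \emph{braided
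reflection} if it is
\begin{itemize}
\item[---] a complex reflection that preserves every component, or
\item[---] a \emph{mystic reflection}, i.e., some $\sigma_{jk}^{(\eps)}$ with
$q_{jk}=-1$.
\end{itemize}
The term ``mystic'' is due to Kirkman, Kuzmanovich and Zhang, who met both kinds
of element in invariant theory \cite{KKZ}. Let $\cS$ be the set of braided
reflections in $W$.

\begin{theorem}\label{thm:beta}
The algebra $\cH_\beta$ is triangular if and only if $W$ is admissible and
\begin{equation}\label{eq:beta}
\beta(y_i,x_j)=(y_i,x_j)\,\gamma_i^{-1}\gamma_j
+\sum_{s\in\cS}c_s\,\langle y_i,(1-s)x_j\rangle\,s ,
\end{equation}
where $c\colon\cS\to\CC$ is conjugation-invariant and $(\cdot,\cdot)$ is a
$W$-invariant bilinear form on $V^*\times V$ such that $(y_i,x_j)=0$ unless
$\gamma_i^{-1}\gamma_j\in W$.
\end{theorem}

We call a triangular $\cH_\beta$ \emph{pure} if the first term of
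\eqref{eq:beta} is always a scalar, that is, if $(y_i,x_j)=0$ for
$\gamma_i\neq\gamma_j$. The \emph{elementary} algebras are those with
$$
\beta(y,x)=\kappa\langle y,x\rangle+\sum_{s\in\cS}c_s\langle y,(1-s)x\rangle s,
\qquad \kappa\in\{0,1\},\quad(\kappa,c)\ne(0,0),
$$
where $c$ is conjugation-invariant, in one of two situations:
\begin{itemize}
\item[---] \emph{rational}: all $q_{ij}=1$, and $W$ is an irreducible complex
reflection group (possibly trivial, if $n=1$);
\item[---] \emph{negative}: $\qq=\negone$, $n\ge2$ and $W=W_{\cC,\cC'}$.
\end{itemize}
These are the building blocks listed in \cite[Section 4.4]{BB}.

Let $\cH^1,\dots,\cH^N$ be algebras of the form $\cH_\beta$, attached to groups
$W^k\subset\GL(V^k)$, and choose $r_{kl}\in\CC^\times$ for $k<l$. Their
\emph{braided product} is obtained from their free product by making each $W^k$
commute with the other factors and imposing
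\begin{equation}\label{eq:product}
xx'=r_{kl}x'x,\qquad yy'=r_{kl}y'y,\qquad y'x=r_{kl}xy',\qquad x'y=r_{kl}yx'
\end{equation}
for $x\in V^k$, $y\in V^{k*}$, $x'\in V^l$, $y'\in V^{l*}$. We can now state the
main theorem.

\begin{theorem}[{cf.\ \cite[Theorems 0.7 and 4.8]{BB}}]\label{thm:main}
$(a)$ A braided product $\cH$ of elementary algebras is a pure braided Cherednik
algebra of the group $W^1\times\dots\times W^N$, and multiplication
$\cH^1\otimes\dots\otimes\cH^N\to\cH$ is bijective. Moreover, $\cH$ is the
braided tensor product of the $\cH^k$ in the category of $\Gamma$-graded spaces,
for some abelian group $\Gamma$ with a non-degenerate bicharacter $\cR$ such that
$\cR(g,h)\cR(h,g)=1$.

$(b)$ A braided Cherednik algebra of a minimal finite group is isomorphic to a
braided product of elementary algebras if and only if it is pure.
\end{theorem}

\begin{remark}
In \cite{BB}, part $(b)$ is stated without purity. In that form it is false; see
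Example~\ref{ex:impure}. The proof given there makes a tacit assumption which is
strictly stronger than purity (Remark~\ref{rem:gap}). Since $(b)$ is an
equivalence, it covers every algebra for which the original conclusion is true.
The remaining algebras are listed by Theorem~\ref{thm:beta}.
\end{remark}

The only earlier proof of the classification that we know is that of \cite{BB}.
It builds on the theory of braided doubles \cite{BB0}, classifies auxiliary
$\qq$-Cherednik algebras over an extension of $W$, and returns by braided
reduction. Formula \eqref{eq:dunkl} is then extracted from an embedding in a
modified Heisenberg double. Bazlov, Berenstein, Jones-Healey and McGaw
\cite{BBJM} later reproved triangularity of the negative algebras, apart from
some in rank two. They realise them as cocycle twists, using a presentation of
$W_{\cC,\cC'}$ and the PBW theorem of \cite{EG}.

None of these constructions or results is used here. Instead we treat one element
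$w\in W$ at a time and choose a basis in which $w$ is monomial. Its coefficient in
$\beta$ can then be read off from a single linear equation
(Lemma~\ref{lem:solve}). The answer, $\langle y,(1-s)x\rangle$, is the same for
mystic reflections as for ordinary ones. Hence one argument constructs the
rational algebras, the negative algebras and their braided products together.
The embedding theorem of \cite{BB} is not needed, and we do not reprove it.

Several ingredients are known. The linear equation is an instance of the PBW
conditions of Levandovskyy and Shepler \cite[Theorem 7.6]{LS}. These conditions
were solved for diagonal groups in \cite{LS,NW}, and for several families of
reflection groups by Naidu and Witherspoon \cite{NW}. We prove the criterion we
need by building a module, as in \cite{Gr}. We check the last relation in that
module as in the standard proof that Dunkl operators commute \cite{EM}. The
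recognition of $W_{\cC,\cC'}$ in Step~3 of Section~\ref{ss:main} is a shortened
form of the argument in \cite{BB}.

\section{The braided commutator}\label{sect:beta}

This Section proves Theorem~\ref{thm:beta}. We reduce triangularity to a linear
equation and then solve the equation.

\subsection{Components and homogeneous bases}

Put $V_a^*=\mathrm{span}(y_i\mid\gamma_i=a)$. Each $a\in\{\gamma_1,\dots,\gamma_n\}$
acts on each component $V_b$ by a scalar $q(a,b)$, and
$q(\gamma_i,\gamma_j)=q_{ij}$. The relations \eqref{eq:rel} say that
\begin{equation}\label{eq:rel2}
xx'=a(x')x,\qquad yy'=a^{-1}(y')y,\qquad yx'=a^{-1}(x')y+\beta(y,x')
\end{equation}
for $x\in V_a$, $y\in V_a^*$, $x'\in V$, $y'\in V^*$. So they keep their form in
any \emph{homogeneous} basis, meaning one whose $i$th vector lies in
$V_{\gamma_i}$.

Suppose that $W$ is admissible. By \eqref{eq:rel2}, it acts by automorphisms on
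$S_\qq(V)$ and on $S_\qq(V^*)$. Also
\begin{equation}\label{eq:qinv}
q(waw^{-1},wbw^{-1})=q(a,b)\qquad(w\in W).
\end{equation}
A mystic reflection $\sigma_{jk}^{(\eps)}\in W$ interchanges the distinct
components containing $x_j$ and $x_k$ and fixes all other basis vectors. Hence
these two components are lines. It follows that $\cS$ does not depend on the
homogeneous basis and, by \eqref{eq:qinv}, is stable under conjugation. A
non-mystic braided reflection has the form $t_j^{(\eta)}$ in a suitable
homogeneous basis.

\subsection{A criterion for triangularity}

Write $\beta(y,x)=\sum_{w\in W}\langle y,M_wx\rangle w$ with $M_w\in\End(V)$.
We call $\beta$ \emph{equivariant} if $\beta(gy,gx)=g\beta(y,x)g^{-1}$ for
$g\in W$, or equivalently if $gM_wg^{-1}=M_{gwg^{-1}}$.

\begin{definition}
A pair of $n\times n$ matrices $w$ and $M=(m_{ij})$ is \emph{$\qq$-compatible} if
\begin{equation}\label{eq:X}\tag{$*$}
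m_{ij}\,(w-\gamma_i^{-1}\gamma_j)x_k=q_{jk}\,m_{ik}\,(w-\gamma_i^{-1}\gamma_k)x_j
\qquad\text{for all }i,j,k.
\end{equation}
\end{definition}

Here is where this equation comes from. Put $X=x_jx_k-q_{jk}x_kx_j$ and
$Y=y_jy_k-q_{jk}y_ky_j$. The third relation in \eqref{eq:rel}, together with
$wx=w(x)w$ and $yw=w\,w^\T(y)$, gives
\begin{align}
y_iX-q_{ji}q_{ki}Xy_i&=\sum_w\bigl[m_{ij}(w-q_{jk}q_{ki})x_k
 -q_{jk}m_{ik}(w-q_{kj}q_{ji})x_j\bigr]\cdot w,\label{eq:yX}\\
Yx_i-q_{ij}q_{ik}x_iY&=\sum_ww\cdot\bigl[m_{ki}(w^\T-q_{jk}q_{ij})y_j
 -q_{jk}m_{ji}(w^\T-q_{kj}q_{ik})y_k\bigr].\label{eq:Yx}
\end{align}
In each summand the $m_{ij}$ are the entries of $M_w$, and the bracket is a vector
in $V$ or $V^*$. Since $\gamma_i^{-1}\gamma_j(x_k)=q_{jk}q_{ki}x_k$, the brackets
in \eqref{eq:yX} vanish exactly when $(w,M_w)$ is $\qq$-compatible. Those in
\eqref{eq:Yx} vanish exactly when $(w^\T,M_w^\T)$ is $\qq^\T$-compatible.
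Equation \eqref{eq:X} is trilinear in $y_i,x_j,x_k$ as these range over fixed
components. So both conditions may be tested in any homogeneous basis.

\begin{proposition}\label{prop:criterion}
If $\cH_\beta$ is triangular, then $W$ is admissible, $\beta$ is equivariant and
every $(w,M_w)$ is $\qq$-compatible. Conversely, if these three conditions hold and
every $(w^\T,M_w^\T)$ is $\qq^\T$-compatible, then $\cH_\beta$ is triangular.
\end{proposition}

\begin{proof}
Let $\cH_\beta$ be triangular. Take $w\in W$, $y\in V_a^*$, and write
$w(y)=\sum_k\lambda_ky_k$. Conjugating $yx-a^{-1}(x)y=\beta(y,x)$ by $w$ and
reordering, we get
$$
\sum_k\lambda_k\,(\gamma_k^{-1}-wa^{-1}w^{-1})(wx)\cdot y_k
=w\beta(y,x)w^{-1}-\beta(wy,wx).
$$
By triangularity both sides vanish. Thus $\beta$ is equivariant, and
$\gamma_k=waw^{-1}$ whenever $\lambda_k\ne0$. Applied to $w$ and $w^{-1}$, this
gives $w(V_a^*)=V^*_{waw^{-1}}$, so $W$ is admissible by duality. Compatibility
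follows from \eqref{eq:yX}, as $X=0$ in $\cH_\beta$.

For the converse put $S=S_\qq(V)$, $A=S\rtimes\CC W$ and
$B=\CC W\ltimes S_\qq(V^*)$. We make $S\otimes B$ an $\cH_\beta$-module. The
algebra $A$ acts by $x(f\otimes b)=xf\otimes b$ and
$w(f\otimes b)=w(f)\otimes wb$. For $y\in V_a^*$, consider
$$
x\mapsto\begin{pmatrix}a^{-1}(x)&\beta(y,x)\\0&x\end{pmatrix}\in\mathrm{Mat}_2(A).
$$
This extends to an algebra map on $S$: for $y=y_i$, the upper right entry of the
image of $X$ is the right-hand side of \eqref{eq:yX}, which is zero. Let $D_y(f)$
be the upper right entry of the image of $f$. Then $D_y(1)=0$ and
$D_y(xf)=a^{-1}(x)D_y(f)+\beta(y,x)f$. Define
$$
y(f\otimes b)=a^{-1}(f)\otimes yb+D_y(f)(1\otimes b).
$$
This operator satisfies $yx=a^{-1}(x)y+\beta(y,x)$ and acts on $1\otimes B$ by left
multiplication. These two properties determine it, by induction on $\deg f$. By
admissibility and equivariance, $wyw^{-1}$ has the two properties that determine
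the operator $w(y)$, so the two are equal.

Identity \eqref{eq:Yx} now applies to our operators and gives
$Yx_i=q_{ij}q_{ik}x_iY$. As $Y$ kills $1\otimes B$, it is zero. All the relations
therefore hold. Finally, the monomials $x^mwy^p$ send $1\otimes1$ to the linearly
independent vectors $x^m\otimes wy^p$.
\end{proof}

\subsection{Solution of the compatibility equation}

Call a matrix $P=(p_{ij})$ \emph{$w$-trivial} if $p_{ij}=0$ unless
$\gamma_i^{-1}\gamma_j=w$. This property does not depend on the homogeneous basis.
For such a matrix, both sides of \eqref{eq:X} are zero.

\begin{lemma}\label{lem:solve}
Let $W$ be admissible and $w\in W$. Suppose that $(w,M)$ is $\qq$-compatible and
$Mw=wM$. Then $M=P+c(1-w)$, where $P$ is $w$-trivial and the scalar $c$ is zero
unless $w\in\cS$.
\end{lemma}

\begin{proof}
The element $w$ permutes the components. In each cycle, of length $r$ say, take an
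eigenbasis of $w^r$ in one component and carry it to the others by
$w,\dots,w^{r-1}$. This gives a homogeneous basis with
$$
w(x_k)=w_kx_{\pi k},\qquad\gamma_{\pi k}\ne\gamma_k\ \text{ if }\ \pi k\ne k,
$$
for a permutation $\pi$ and scalars $w_k\ne0$. By \eqref{eq:qinv},
$q_{\pi k,\pi l}=q_{kl}$. We may assume that $M\neq0$. Let $m_{ij}$ be any nonzero
entry.

\subsection*{Case 1: $\pi$ is the identity}
For $k\ne j$ the two sides of \eqref{eq:X} are multiples of different basis
vectors, so both vanish. Thus $w$ agrees with $\gamma_i^{-1}\gamma_j$ on every
$x_k$ with $k\ne j$.

If $i\ne j$, then $Mw=wM$ gives $w_j=w_i$. As $\gamma_i^{-1}\gamma_j$ also has
equal eigenvalues on $x_i$ and $x_j$, namely $q_{ji}$, we get
$w=\gamma_i^{-1}\gamma_j$. So the off-diagonal part of $M$ is $w$-trivial.

If $i=j$, then $w=t_j^{(w_j)}$. Either $w=1$, and the diagonal part of $M$ is
$w$-trivial; or $w\in\cS$, the index $j$ is unique, and the diagonal part of $M$ is
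a multiple of $1-w$.

\subsection*{Case 2: $\pi$ is not the identity}
Let $k\ne j$ be any index moved by $\pi$. The left side of \eqref{eq:X} involves
both $x_k$ and $x_{\pi k}$, while the right side involves only $x_j$ and
$x_{\pi j}$. Hence $k=\pi j$ and $\pi k=j$. So $\pi$ is a transposition, say $(12)$,
and only the first two columns of $M$ can be nonzero. The $\pi$-invariance of $\qq$
gives $q_{12}=\pm1$ and $q_{1l}=q_{2l}$ for $l>2$. As $\gamma_1\neq\gamma_2$, we
have $q_{12}=-1$. For $(j,k)=(1,2)$, equation \eqref{eq:X} becomes
\begin{equation}\label{eq:two}\tag{$**$}
w_2m_{i1}=-q_{1i}m_{i2},\qquad w_1m_{i2}=-q_{2i}m_{i1}.
\end{equation}
Let row $i$ of $M$ be nonzero. Then $m_{i1}m_{i2}\ne0$ and $w_1w_2=q_{1i}q_{2i}$.
Taking $(j,k)=(1,l)$ in \eqref{eq:X} gives $w_l=q_{1l}q_{li}$ for $l>2$.

If $i>2$, the $(i,1)$ entry of $Mw=wM$ reads
$w_1m_{i2}=w_im_{i1}=q_{2i}m_{i1}$, which contradicts \eqref{eq:two}. So only rows
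$1$ and $2$ can be nonzero. It follows that $w_1w_2=-1$ and $w_l=1$ for $l>2$, that
is, $w$ is a mystic reflection. By \eqref{eq:two}, $m_{12}=-w_2m_{11}$ and
$m_{21}=-w_1m_{22}$. The $(2,1)$ entry of $Mw=wM$ gives $m_{22}=m_{11}$. Therefore
$M=m_{11}(1-w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Note first that, for admissible $W$, the first term of \eqref{eq:beta} is
equivariant exactly when $(\cdot,\cdot)$ is invariant. The sum in \eqref{eq:beta}
is equivariant when $c$ is conjugation-invariant.

Let $\cH_\beta$ be triangular, and apply Proposition~\ref{prop:criterion}. By
equivariance, $M_w$ commutes with $w$. So $M_w=P_w+c_w(1-w)$ as in
Lemma~\ref{lem:solve}. This is \eqref{eq:beta} with
$(y,x)=\sum_w\langle y,P_wx\rangle$. For $s\in\cS$ we have $\tr P_s=0$, because
$s\neq1$, and $\tr(1-s)\ne0$. Hence $c_s=\tr M_s/\tr(1-s)$ is
conjugation-invariant. The first term of \eqref{eq:beta} is then equivariant too,
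so $(\cdot,\cdot)$ is invariant.

Conversely, let $W$ and $\beta$ be as in the Theorem. Then $\beta$ is equivariant
and $M_w=P_w+c_w(1-w)$ as above. As \eqref{eq:X} is linear in $M$, we need only check
it for $w\in\cS$ and $M=1-w$. In a suitable homogeneous basis, after renumbering,
$w=t_1^{(\eta)}$ or $w=\sigma_{12}^{(\eps)}$. Put $I=\{1\}$ or $I=\{1,2\}$
respectively. If $m_{ij}\ne0$, then $i,j\in I$, and by \eqref{eq:qinv} both $w$ and
$\gamma_i^{-1}\gamma_j$ fix every $x_k$ with $k\notin I$. So both sides of
\eqref{eq:X} vanish unless $i,j,k\in I$, and the equation is a tautology for $j=k$.
What remains is \eqref{eq:two} for $w=\sigma_{12}^{(\eps)}$ and $i=1,2$. It holds
because
$$
m_{11}=m_{22}=1,\qquad m_{12}=-w_2,\qquad m_{21}=-w_1,\qquad w_1w_2=-1.
$$
The transposed data are of the same kind. Indeed, passing to $\qq^\T$ inverts each
$\gamma_i$, so $P_w^\T$ is $w^\T$-trivial for $\qq^\T$; and the transposes of
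$t_1^{(\eta)}$ and $\sigma_{12}^{(\eps)}$ are $t_1^{(\eta)}$ and
$\sigma_{21}^{(\eps)}$. The same check therefore shows that $(w^\T,M_w^\T)$ is
$\qq^\T$-compatible, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Classification}\label{sect:class}

With $\beta$ known, Theorem~\ref{thm:main} reduces to splitting a group generated
by braided reflections into factors. We begin by writing out the negative algebras.

\subsection{The negative algebras}\label{ss:negative}

If $w(x_k)=w_kx_{\pi k}$ is a monomial matrix, then
\begin{equation}\label{eq:conj}
w\sigma_{jk}^{(\eps)}w^{-1}=\sigma_{\pi j,\pi k}^{(\eps w_k/w_j)},\qquad
wt_j^{(\eta)}w^{-1}=t_{\pi j}^{(\eta)},\qquad
(\sigma_{jk}^{(\eps)})^{-1}=\sigma_{jk}^{(-\eps)},\qquad
\sigma_{jk}^{(\eps)}=\sigma_{jk}^{(1)}t_j^{(\eps)}t_k^{(1/\eps)}.
\end{equation}
For $\qq=\negone$ the components are the lines $\CC x_i$, and every monomial group is
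admissible. Elements of $W_{\cC,\cC'}$ have their nonzero entries in $\cC$ and their
determinant in $\cC'$. So $\cS$ consists exactly of the defining generators other
than $1$.

If $n\ge3$, the mystic reflections are all conjugate by \eqref{eq:conj}. The
conjugation-invariant functions on $\cS$ are then
\begin{equation}\label{eq:param}
\sigma_{ij}^{(\eps)}\mapsto c_1,\qquad t_i^{(\eta)}\mapsto c_\eta/(1-\eta),
\end{equation}
and the commutation relations read
$$
y_ix_j+x_jy_i=c_1\sum_{\eps\in\cC}\eps^{-1}\sigma_{ij}^{(\eps)}\quad(i\ne j),\qquad
y_ix_i-x_iy_i=\kappa+c_1\sum_{j\ne i,\ \eps\in\cC}\sigma_{ij}^{(\eps)}
+\sum_{\eta\in\cC'\setminus\{1\}}c_\eta t_i^{(\eta)}.
$$
These are the relations of \cite[Definition 3.5]{BB}, with a sign corrected in the
first. They agree with \cite[Definition 3.4]{BBJM}, where $\eps$ is inverted in the
notation $\sigma_{ij}^{(\eps)}$. If $n=2$, then $\sigma_{12}^{(\eps)}$ is conjugate
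to $\sigma_{12}^{(\eps\delta^2)}$ for all $\delta\in\cC$. There are thus at most two
classes of mystic reflections, which accounts for the extra parameter in
\cite[Remark 3.9]{BB}.

\subsection{Braided products}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
The braided product is $\cH_\beta$ for $V=\bigoplus V^k$, $W=\prod W^k$ and
$\beta=\bigoplus\beta^k$. Its matrix $\qq$ has the matrices of the factors as
diagonal blocks, and constant blocks $r_{kl}$ above the diagonal.

For a rational factor, $V^k$ lies in one component, so $W^k$ preserves all components
and commutes with all $\gamma_i$. For a negative factor, $W^k$ consists of monomial
matrices whose permutations preserve $\qq$. Hence $W$ is admissible. Braided
reflections of the factors are braided reflections in $W$, so $\beta$ has the form
\eqref{eq:beta} with $(y_i,x_j)=0$ for $i\ne j$. By Theorem~\ref{thm:beta}, $\cH$ is
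triangular, and it is pure. Multiplication matches the monomial bases of
$\cH^1\otimes\dots\otimes\cH^N$ and $\cH$ up to nonzero scalars, so it is bijective.

Non-degeneracy can be checked in each factor, and is clear if $\kappa=1$. If
$\kappa=0$, the kernel of $\beta^k$ in $V^k$ is the common fixed space of the $s$ with
$c_s\ne0$. This is a proper $W^k$-stable subspace, and in the negative case it is
spanned by basis vectors. In both cases it must be zero. The same holds in $V^{k*}$.

Finally, define a bicharacter on $\ZZ^N$ by $\cR(e_k,e_k)=1$ and
$\cR(e_k,e_l)=\cR(e_l,e_k)^{-1}=r_{kl}$ for $k<l$. Let $\Gamma$ be the quotient of
$\ZZ^N$ by the kernel of $\cR$. Grade $\cH^k$ by placing $V^k$, $W^k$, $V^{k*}$ in
degrees $e_k$, $0$, $-e_k$. The relations between different factors say precisely that
$hh'=\cR(\deg h,\deg h')h'h$, which is the rule of the braided tensor product.
\end{proof}

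\subsection{Proof of the main theorem}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
By $(a)$, the `only if' part amounts to saying that isomorphisms preserve purity. By
triangularity, $V_a^*$ is the set of $y\in V^*$ with $yx-a^{-1}(x)y\in\CC W$ for all
$x\in V$, and this set is zero for $a\notin\{\gamma_1,\dots,\gamma_n\}$. The $V_a$ are
the joint eigenspaces of the $\gamma_i$, labelled through the first relation in
\eqref{eq:rel2}. So isomorphisms respect all these spaces. Purity says that, for
$a\ne b$, the element $a^{-1}b$ does not occur in $\beta(V_a^*,V_b)$. It is therefore
preserved.

Now let $\cH_\beta$ be pure and $W$ minimal. By \eqref{eq:beta}, $W$ is generated by
$\cS$.

\subsection*{Step 1: Splitting along orbits}
Write $V=\bigoplus U$, where each $U$ is the sum of one $W$-orbit of components. A
braided reflection acts nontrivially on exactly one $U$. Hence $W=\prod W_U$, where
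$W_U$ is generated by those braided reflections that act nontrivially on $U$.

Let $U\ne U'$. The group $W_U\times W_{U'}$ is transitive on pairs consisting of a
component of $U$ and a component of $U'$. By \eqref{eq:qinv}, $q_{ij}$ is therefore
constant for $x_i\in U$, $x_j\in U'$. By \eqref{eq:beta} and purity,
$\beta(U^*,U')=0$ and $\beta(U^*,U)\subset\CC W_U$. So $\cH_\beta$ is a braided product
of algebras indexed by the $U$, and we may treat each $U$ separately. Non-degeneracy
of $\beta$ rules out $(\kappa,c)=(0,0)$ in all the factors found below.

\subsection*{Step 2: $U$ is a single component}
Here $q_{ij}=1$ within $U$, and $W_U$ is a complex reflection group. Write
$U=U_0\oplus U_1\oplus\dots\oplus U_l$, where $U_0$ is the fixed space and the other
summands are irreducible. Each reflection acts nontrivially on just one summand. So
$W_U$ is a product of irreducible reflection groups acting on $U_1,\dots,U_l$, and
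these modules are pairwise non-isomorphic.

By Schur's lemma, $(\cdot,\cdot)$ is block diagonal, and it is a multiple of
$\langle\cdot,\cdot\rangle$ on $U_k^*\times U_k$ for $k\ge1$. Rescaling the generators
in $U_k^*$ makes this multiple $0$ or $1$. On $U_0^*\times U_0$ the form is
non-degenerate, and a linear change of the generators in $U_0^*$ turns it into
$\langle\cdot,\cdot\rangle$. The algebra of $U$ is now a product, with all $r_{kl}=1$,
of rational elementary algebras: one for each $U_k$ with $k\geq1$, and one for each
basis vector of $U_0$.

\subsection*{Step 3: $U$ has $d\ge2$ components}
Among braided reflections only the mystic ones move components. So the components of
$U$ are lines, say $\CC x_1,\dots,\CC x_d$, and the graph joining $j$ to $k$ whenever
$\cS$ contains some $\sigma_{jk}^{(\eps)}$ is connected. Rescale the $x_j$ along a
spanning tree so that $\sigma_{jk}^{(1)}\in\cS$ for every edge of the tree. These
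elements generate a group of signed permutation matrices which induces every
permutation of the lines. By \eqref{eq:qinv}, $q_{jk}=-1$ for all distinct
$j,k\le d$. By \eqref{eq:conj}, the sets
$$
\cC=\{\eps\mid\sigma_{jk}^{(\eps)}\in W\}=-\cC,\qquad
\cC'=\{\eta\mid t_j^{(\eta)}\in W\}
$$
do not depend on $j,k$, and $1\in\cC$. The last identity in \eqref{eq:conj} gives
$\cC=\{\eps\mid t_j^{(\eps)}t_k^{(1/\eps)}\in W\}$. So $\cC$, like $\cC'$, is a finite
group. Conjugating $\sigma_{jk}^{(1)}$ by $t_k^{(\eta)}$ shows that $\cC'\subset\cC$.
Thus $W_U=W_{\cC,\cC'}$.

On $U^*\times U$ the form $(\cdot,\cdot)$ is diagonal by purity, hence a multiple of
$\langle\cdot,\cdot\rangle$ by invariance. After rescaling the generators in $U^*$, the
algebra of $U$ is a negative elementary algebra.
\end{proof}

\subsection{The purity condition}

Nothing in this subsection is used in the proofs. It explains why the statement in
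\cite{BB} has to be amended.

\begin{example}\label{ex:impure}
Let $n=2$, $\qq=\negone$ and $W=\{1,z\}$, where $z=-\id=\gamma_1^{-1}\gamma_2$. By
Theorem~\ref{thm:beta}, the commutation relations
$$
y_1x_1-x_1y_1=y_2x_2-x_2y_2=1,\qquad y_1x_2+x_2y_1=z,\qquad y_2x_1+x_1y_2=0
$$
define a braided Cherednik algebra. Its group is minimal, but it is not pure, so it is
not a braided product of elementary algebras. Indeed, $W$ contains no braided
reflection at all. Triangularity can also be seen directly. The elements
$x_1,\ x_2z,\ y_1-zy_2,\ zy_2$ satisfy the relations of the Weyl algebra $A_2$ and
anticommute with $z$, which identifies the algebra with $A_2\rtimes\CC W$.
\end{example}

\begin{remark}
This algebra is not even abstractly isomorphic to a braided product $\cH$ of elementary
algebras. Suppose that it is. Then $\cH$ is simple, and has a nonzero trace by
\cite{AFLS}. Gelfand--Kirillov dimension shows that $\cH$ has $n=2$. Quillen's theorem
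on filtered rings \cite[\S6, Theorem 7]{Q} gives $K_0(\cH_\beta)\cong K_0(\CC W)$ for
every triangular $\cH_\beta$, so the group of $\cH$ has two conjugacy classes and hence
order $2$. Thus $\cH$ has two factors of rank one, and one of them is the Weyl algebra
on generators $x,y$. The other also has $\kappa=1$, as otherwise the square of its
generator in $V$ would be a normal non-unit. The Euler elements of the factors then make
the $\ZZ^2$-grading of $\cH$ inner, so any trace vanishes in nonzero degrees. Degree zero
is spanned by the elements $bx^ky^k=[y,bx^{k+1}y^k]/(k+1)$, with $b$ of degree zero in
the other factor. So $\cH$ has no nonzero trace, a contradiction.
\end{remark}

\begin{remark}\label{rem:gap}
The proof of \cite[Proposition 3.3]{BB} adjoins the $\gamma_k$ to $W$. This is possible
only if $\beta$ is equivariant under the $\gamma_k$, which is not automatic. Such
equivariance implies purity. Indeed, for $\gamma_i\neq\gamma_j$ the coefficient of
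$\gamma_i^{-1}\gamma_j$ in $\beta(y_i,x_j)$ is $(y_i,x_j)$, and equivariance forces
$(q_{ki}-q_{kj})(y_i,x_j)=0$ for all $k$. The converse fails. For $n=2$, the group
$W_{\{\pm1\},\{1\}}$ is cyclic with generator $\sigma=\sigma_{12}^{(1)}$. We may therefore
take $c_\sigma\ne c_{\sigma^{-1}}$, although $\gamma_1\sigma\gamma_1^{-1}=\sigma^{-1}$.
\end{remark}

\section{Braided Dunkl operators}\label{sect:dunkl}

It remains to compute the polynomial representation of a negative algebra. This gives
Theorem~\ref{thm:dunkl}, along with \cite[Theorems 0.2 and 0.3]{BB}, the sign being
corrected as in Section~\ref{ss:negative}.

Let $\cH$ be the negative algebra with $\kappa=1$ and parameters \eqref{eq:param}, for any
$n\ge2$. Its Verma module is induced from the character of $\CC W\ltimes S_\negone(V^*)$
that sends $W$ to $1$ and $V^*$ to $0$. By triangularity this module is $S=S_\negone(V)$,
with $V$ acting by left multiplication and $W$ by automorphisms.

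\begin{proposition}\label{prop:verma}
On the Verma module, $y_i$ acts by $\nabla_i$. This module is faithful.
\end{proposition}

\begin{proof}
Let $L$ be the localisation of $S$ at the nonzero elements of the central subalgebra
$\CC[x_1^2,\dots,x_n^2]$. The action of $y_i$ is the unique linear map $D\colon S\to L$ with
\begin{equation}\label{eq:leibniz}
D(1)=0,\qquad D(xf)=\gamma_i^{-1}(x)D(f)+\langle y_i,x\rangle f
+\sum_sc_s\langle y_i,(1-s)x\rangle s(f).
\end{equation}
Only those $s\in\cS$ that move $x_i$ contribute. For these put
$$
u_s=x_i^{-1}\ \text{ if }s=t_i^{(\eta)},\qquad
u_s=\frac{x_i+\eps x_j}{x_i^2-\eps^2x_j^2}\ \text{ if }s=\sigma_{ij}^{(\eps)},\qquad
\Delta_s(f)=\gamma_i^{-1}(f)u_s-u_ss(f).
$$
Clearly $\Delta_s(xf)=\gamma_i^{-1}(x)\Delta_s(f)+\Delta_s(x)s(f)$. We claim that
$\Delta_s(x)=\langle y_i,(1-s)x\rangle$ for $x\in V$. A basis vector fixed by $s$
anticommutes with $u_s$, so both sides vanish on it. For $s=t_i^{(\eta)}$, both sides equal
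$1-\eta$ at $x_i$. For $s=\sigma_{ij}^{(\eps)}$, both equal $1$ at $x_i$ and at
$v=\eps x_j$, because
$$
x_i(x_i+v)-(x_i+v)v\;=\;x_i^2-v^2\;=\;-v(x_i+v)+(x_i+v)x_i.
$$
Next, $\partial_i=x_i^{-1}\theta_i$, where $\theta_i$ is the derivation
$x^m\mapsto m_ix^m$. As $x_i^{-1}f=\gamma_i^{-1}(f)x_i^{-1}$, the operator $\partial_i$
satisfies \eqref{eq:leibniz} with $c=0$. Therefore $D=\partial_i+\sum_sc_s\Delta_s$.

Pairing $\eps$ with $-\eps$ shows that $u=\sum_sc_su_s$ is $x_i^{-1}$ times a central
element. Hence $\gamma_i^{-1}(f)u=uf$, and
$D=\partial_i+\sum_sc_su_s(1-s)=\nabla_i$.

For faithfulness, let $h=\sum f_{w,p}\,wy^p\ne0$ with $f_{w,p}\in S$, and suppose that $h$
acts by zero. The $\theta_i$ extend to commuting derivations of $L$ and are permuted by
$W$. So $h$ acts as $\sum g_{w,p}\,w\theta^p$ with $g_{w,p}\in L$, where
$g_{w,p}=f_{w,p}\,w(x_1^{-p_1}\cdots x_n^{-p_n})$ for $p$ of top degree. In particular, not
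all $g_{w,p}$ vanish. Clearing denominators, we may assume that they lie in $S$ and have
degree less than some $K$.

Apply this operator to the $x^m$ with $m_1\ge0$ and $m_{k+1}\ge m_k+K$ for all $k$. In each
monomial of $g_{w,p}\,w(x^m)$, the order of the exponents determines the permutation
underlying $w$. So the terms with a given permutation sum to zero. Write their group
elements as $w_0d$ with $d=\diag(d_1,\dots,d_n)$. As $S$ is a domain, we get
$\sum_{d,p}m^pd^m\,g_{w_0d,p}=0$, in multi-index notation. Our set of exponents is the image
of $\ZZ_{\ge0}^n$ under an affine automorphism of $\ZZ^n$, so the exponential monomials
$m\mapsto m^pd^m$ are linearly independent on it. Hence all $g_{w,p}$ vanish, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dunkl}]
By the first part of Proposition~\ref{prop:verma}, the $\nabla_i$ are the operators by which
the anticommuting elements $y_i\in\cH$ act on $S_\negone(V)$.
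\end{proof}

\end{document}
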